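\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}

\begin{document}
\begin{frontmatter}

\title{Compound WKI-SP hierarchy: growth of total curvature and classification of soliton molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localized solutions of the compound WKI-SP$^{(n,m)}$ (Wadati-Konno-Ichikawa and short pulse) equations are studied for all $n$ and $m$. The hodograph transformation and the multiloop solitons, with poles of any order, are given for the whole hierarchy. For every other solution with sufficient decay, the total absolute curvature of the profile is shown to grow exactly like $t^{1/2}$. The coefficient is computed when $n+m\le2$ and for almost every higher equation. Spectral singularities and infinitely many eigenvalues are allowed. All soliton molecules and solitary waves are then classified. The solitary waves of the WKI-SP$^{(1,1)}$ equation, including the single-valued ones, are listed in a table.
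\end{abstract}

\begin{keyword}
WKI-SP equation \sep MKdV-SG equation \sep loop soliton \sep total curvature \sep soliton molecule
\end{keyword}

\end{frontmatter}

\section{Introduction}

Integrable equations with a spectral problem of Wadati-Konno-Ichikawa (WKI) type \cite{WKI} describe moving plane curves, and their solitons are loops. Two examples are the WKI elastic beam equation and the short pulse (SP) equation of Sch\"afer and Wayne \cite{SW}. They are the cases $\beta=0$ and $\alpha=0$ of
\begin{equation}\label{11}
u_{xt}+\alpha\bigg(\frac{u_x}{\sqrt{1+u_x^2}}\bigg)_{xxx}=\beta\Big(u+\frac16(u^3)_{xx}\Big).
\end{equation}
Hodograph transformations relate them to the modified Korteweg-de Vries (MKdV) and sine-Gordon (SG) equations \cite{Ish,SS}. Matsuno \cite{Mat} obtained the multiloop solutions of the SP equation in this way. Fran\c ca, Gomes and Zimerman \cite{FGZ} wrote down \eqref{11} and matched the flows of the WKI and AKNS hierarchies. Kang and Liu \cite{KL} matched those of the SP and SG hierarchies.

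Hu, Xu, Zhang and Shen \cite{HXZS} constructed the compound hierarchy WKI-SP$^{(n,m)}$, in which \eqref{11} is the member $(1,1)$. They mapped three members to Gu's MKdV-SG equations \cite{Gu} and conjectured that the same map works for all members. For \eqref{11} they found multiloop solitons, and they produced soliton molecules by the velocity resonance of Lou \cite{Lou}. Later, Zhang and Fan \cite{ZF} derived long-time asymptotics for \eqref{11}, with finitely many eigenvalues and a regular reflection coefficient. For the KdV and MKdV equations, Friederich \cite{Fri} characterized nondispersive solutions by means of soliton resolution.

In this paper we treat every member of the hierarchy, and we determine what separates the solitons from all other solutions. The relevant quantity is the total absolute curvature of the profile,
\[
K(t)=\int_\R|\theta_s|\,ds\qquad\Big(=\int_\R\frac{|u_{xx}|}{1+u_x^2}\,dx\ \text{ if $u$ is single-valued}\Big),
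\]
where $s$ is arc length and $\theta$ is the tangent angle. An $N$-soliton has $K\le2\pi N$. Our main result, Theorem~\ref{T3}, shows that $K(t)\asymp t^{1/2}$ for every other sufficiently decaying solution. For \eqref{11} with $\alpha\beta\le0$ it gives
\[
\lim_{t\to\infty}\frac{K(t)}{\sqrt t}=\frac{8}{\pi^{3/2}}\int_0^\infty\bigg(\Big|24\alpha\xi-\frac{\beta}{2\xi^3}\Big|\,\ln\frac1{|a(i\xi)|^2}\bigg)^{1/2}d\xi ,
\]
where $1/a$ is the transmission coefficient. Nothing is assumed about the zeros of $a$. Theorem~\ref{T4} shows that velocity resonance produces all molecules, and it lists all solitary waves.

Theorems~\ref{T1} and \ref{T2} prepare these results. They settle the conjecture in Remark~1 of \cite{HXZS} and extend the solitons of that paper to all $(n,m)$, by methods close to \cite{FGZ,KL,ADM,Sak}.

\section{Compound equations of the WKI-SP and MKdV-SG types}

We write $\sigma_1,\sigma_3$ for the Pauli matrices, $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $e_1,e_2$ for the standard basis. Solutions are real and smooth, and $j=0,\dots,n+m$.

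\subsection{The WKI-SP system}

The hierarchy of \cite{HXZS} is the compatibility condition of $\Phi_x=\lambda(\sigma_3+p\sigma_1)\Phi$ and $\Phi_t=V\Phi$, where $V_{11}=\sum_j a_j\lambda^{2(n-j)+1}$. We avoid division by $p$ by writing it as
\begin{equation}\label{wki}
a_{j,x}=pb_j,\qquad (pa_j)_x+b_j-\tfrac14b_{j-1,xx}=\delta_{jn}p_t,\qquad b_{-1}=b_{n+m,x}=0 .
\end{equation}
The equations listed in \cite{HXZS} have $b_{n+m}=0$.

\subsection{The MKdV-SG system}

Put $q=\theta_s/2$ and consider
\begin{equation}\label{lax}
\psi_s=(\lambda\sigma_3+qJ)\psi,\qquad \psi_t=W\psi,\qquad
W=\sum_j\lambda^{2(n-j)}\big[\lambda(f_j\sigma_3+g_j\sigma_1)+\tfrac12h_jJ\big].
\end{equation}
The compatibility condition is
\begin{equation}\label{sg}
f_{j,s}=\theta_sg_j,\qquad g_{j,s}+\theta_sf_j=h_j,\qquad h_{j,s}=4g_{j+1}+\delta_{jn}\theta_{st},\qquad g_0=g_{n+m+1}=0 .
\end{equation}
Eliminating $g_j$ and $h_j$ gives Gu's MKdV-SG$^{(n,m)}$ equation, with potential $-q$ and coefficients $f_j$.

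\section{Hodograph transformation for the whole hierarchy}

\begin{theorem}\label{T1}
Let $x_s=\cos\theta\neq0$, $u_s=\sin\theta$ and $p=u_x=\tan\theta$. For all $n$ and $m$, the relations
\begin{equation}\label{hod}
a_j+\delta_{jn}x_t=f_j\cos\theta-g_j\sin\theta,\qquad b_j=\delta_{jn}\theta_t-h_j,\qquad g_j=-\tfrac14b_{j-1,s}
\end{equation}
carry solutions of \eqref{sg} to solutions of \eqref{wki}, and conversely. Here $x_t$ and $\theta_t$ are taken at fixed $s$.
\end{theorem}

\begin{proof}
By the second relation, the third equation of \eqref{sg} says $g_{j+1}=-b_{j,s}/4$. This is the third relation together with $b_{n+m,x}=0$.

Put $z_j=(f_j+ig_j)e^{i\theta}$. The first two equations of \eqref{sg} say $z_{j,s}=ih_je^{i\theta}$, that is, $z_{j,x}=(i-p)h_j$. By \eqref{hod},
\[
z_j=(1+ip)(a_j+\delta_{jn}x_t)-\tfrac i4b_{j-1,x}.
\]
With $p_t$ taken at fixed $x$, we have $(x_t)_x=-p\theta_t$ and $p_t+x_tp_x=(1+p^2)\theta_t$. Hence $((1+ip)x_t)_x=(i-p)\theta_t-ip_t$, and
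\[
z_{j,x}-(i-p)h_j=(a_{j,x}-pb_j)+i\big[(pa_j)_x+b_j-\tfrac14b_{j-1,xx}-\delta_{jn}p_t\big].\qedhere
\]
\end{proof}

As usual, we regard the whole curve $(x+iu)_s=e^{i\theta}$ as a parametric solution of WKI-SP$^{(n,m)}$, even if $\cos\theta$ has zeros. Fix real constants $\alpha_j$ such that
\[
\Omega(\lambda)=\sum_j\alpha_j\lambda^{2(n-j)+1}
\]
is not a multiple of $\lambda$. We call a solution on $\R\times[0,\infty)$ \emph{localized} if
\begin{itemize}
\item $\theta_s(\cdot,t)\in L^1$ and $\theta(-\infty,t)=0$ for each $t$;
\item $(f_j,g_j,h_j)\to(\alpha_j,0,0)$ as $s\to\pm\infty$, locally uniformly in $t$.
\end{itemize}
Such solutions have $b_{n+m}=0$. For \eqref{11} one has $\Omega=-4\alpha\lambda^3+\beta/(4\lambda)$, and the second condition holds if $e^{i\theta}-1$, $\theta_s$, $\theta_{ss}$ and $\theta_{sss}$ tend to zero in the same sense.

\section{Loop soliton solutions of the WKI-SP$^{(n,m)}$ equation}

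\subsection{Jost solutions}

We use the standard direct scattering theory for $q\in L^1$ \cite{AKNS}. For $\Re\lambda\ge0$, the first equation of \eqref{lax} has unique solutions $e^{\lambda s}\mu^-$ and $e^{-\lambda s}\mu^+$ with $\mu^-\to e_1$ as $s\to-\infty$ and $\mu^+\to e_2$ as $s\to+\infty$. They satisfy
\begin{equation}\label{vol}
\mu_1^+(s)=-\int_s^\infty e^{-2\lambda(s'-s)}q\mu_2^+\,ds',\qquad \mu_2^+(s)=1+\int_s^\infty q\mu_1^+\,ds' .
\end{equation}
The functions $\mu^\pm$ are continuous for $\Re\lambda\ge0$, holomorphic for $\Re\lambda>0$ and real for real $\lambda$. Also $(\mu^-,\mu^+)\to I$ as $\lambda\to\infty$, uniformly in $s$. The length $|\mu^+|$ is nondecreasing in $s$, and $|\mu^\pm|\le1$, with equality on the axis $\lambda=i\xi$. Reflecting $s$ and exchanging the two components swaps $\mu^+$ with $\mu^-$ and $\Omega$ with $-\Omega$. So every statement about $\mu^+$ has a mirror version.

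Put $\chi=\lambda s+t\Omega(\lambda)$ and $\mathring\mu^\pm=\mu^\pm|_{s=t=0}$. Let $\Psi$ be the matrix solution of \eqref{lax} that equals $I$ at $s=t=0$. The time propagator at fixed $s$ tends to $e^{t\Omega\sigma_3}$ as $s\to\pm\infty$. Uniqueness of the Jost solutions therefore gives
\begin{equation}\label{ev}
\mu^\pm=e^{\pm\chi}\Psi\mathring\mu^\pm .
\end{equation}
We have $\det\Psi=1$, and $\Psi$ is unitary on the axis. Hence $a(\lambda)=\det(\mu^-,\mu^+)$ is independent of $(s,t)$, and on the axis
\begin{equation}\label{sc}
\mu^-=aJ\overline{\mu^+}+be^{-2\chi}\mu^+,\qquad |a|^2+|b|^2=1,
\end{equation}
with a continuous function $b$ that is independent of $(s,t)$.

Let $\mathcal D=\mathbb C$ if $W$ is a polynomial in $\lambda$, and $\mathcal D=\mathbb C\setminus\{0\}$ otherwise. Then $\Psi$ is holomorphic on $\mathcal D$. In the second case $a(0)\ne0$. Indeed, take the largest $j$ with $(f_j,g_j,h_j)\not\equiv0$, so that $j>n$. Then \eqref{sg} gives $h_j=0$ and $(f_j+ig_j)e^{i\theta}=\alpha_j\neq0$. Thus $e^{i\theta(+\infty)}=1$ and $a(0)=\cos\frac12\theta(+\infty)=\pm1$.

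We also use two facts about bounded holomorphic functions \cite{Gar}.
\begin{itemize}
\item[(F1)] If a uniformly bounded sequence converges inside a half-plane or a rectangle, then its boundary values converge weak-$*$ to those of the limit.
\item[(F2)] A bounded holomorphic matrix on a half-plane with boundary values in $SU(2)$ is constant. This is because the conjugate of each entry is again the boundary value of a bounded holomorphic function.
\end{itemize}

\subsection{Multiloop solitons}

Let $P$ be a real monic polynomial of degree $N$ with all roots in $\Re\lambda>0$. There are real $N\times N$ matrices $\Lambda,\Gamma$ and a row $c$, cyclic for $\Lambda$, such that
\begin{equation}\label{nf}
\det(\lambda-\Lambda)=P,\quad \Lambda+\Lambda^T=c^Tc,\quad \Gamma=\Gamma^T=\Gamma^{-1},\quad c\Gamma=c,\quad \Gamma\Lambda\Gamma=\Lambda^T .
\end{equation}
To obtain $(\Lambda,c)$, take a companion matrix $\Lambda_0$ with a cyclic row $c_0$, and change basis by the square root of $\int_0^\infty e^{-y\Lambda_0^T}c_0^Tc_0e^{-y\Lambda_0}dy$. Then $S=\Lambda-\frac12c^Tc$ is skew-symmetric, and $c$ is cyclic for $S$. The rows $cS^l$ with even $l$ are orthogonal to those with odd $l$. Define $\Gamma$ by $cS^l\Gamma=(-1)^lcS^l$.

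Let $C$ be a real polynomial of degree less than $N$ that is coprime to $P$. Put
\[
d(\lambda)=C(\lambda)e^{2\chi},\qquad D=d(\Lambda),\qquad H=\Gamma D .
\]
By \eqref{nf}, $H$ is real, symmetric and invertible.

\begin{theorem}\label{T2}
For all $n$ and $m$, the formulas
\begin{equation}\label{sol}
\theta=4\tr\arctan H,\qquad x-iu=s+2\tr\big[\big((I+iH)^{-1}-I\big)\Lambda^{-1}\big]
\end{equation}
define a localized solution, called an $N$-soliton. It has $b\equiv0$ and $K(t)\le2\pi N$. Every nonzero localized solution with $b\equiv0$ arises from exactly one pair $(P,C)$.
\end{theorem}

For the SG equation the first formula is that of Aktosun, Demontis and van der Mee \cite{ADM}. The dressing matrix in the proof is of Sakhnovich's type \cite{Sak}.

\begin{proof}
\emph{Dressing.} Let $Y$ be the $2\times N$ matrix with rows $cD$ and $c$. Put
\[
X=I+D^TD=I+H^2,\qquad \Pi=YX^{-1}Y^T,\qquad G=I-YX^{-1}(\lambda+\Lambda^T)^{-1}Y^T .
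\]
From $Y^TY=(\lambda+\Lambda^T)X-X(\lambda-\Lambda)$ we get
\[
G(\lambda)G(-\lambda)^T=I,\qquad \det G=B:=\frac{\det(\lambda-\Lambda)}{\det(\lambda+\Lambda)},\qquad GY(\lambda-\Lambda)^{-1}=YX^{-1}(\lambda+\Lambda^T)^{-1}X .
\]
Call a matrix $M$, holomorphic in $\Re\lambda>0$, \emph{admissible} if $M(d,1)^T/P$ is holomorphic there. The difference $Y(\lambda-\Lambda)^{-1}-(d,1)^Tc(\lambda-\Lambda)^{-1}$ is holomorphic there, and $c$ is cyclic. So the third identity shows that $G$ is admissible.

If $M$ is admissible, then $MG^{-1}$ is holomorphic in $\Re\lambda>0$. To see this, multiply $M$ and $G$ on the right by $\left(\begin{smallmatrix}1&d/B\\0&1/B\end{smallmatrix}\right)$. Both products are holomorphic, and the second has determinant $1$.

For $\partial=\partial_s$ or $\partial_t$ we have
\[
\big(\partial G+(\partial\chi)G\sigma_3\big)(d,1)^T=\partial\big[G(d,1)^T\big]-(\partial\chi)\,G(d,1)^T .
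\]
Hence the rational matrix $(\partial G+(\partial\chi)G\sigma_3)G^{-1}$ has no poles in $\Re\lambda>0$. It is real and traceless, and $\lambda\mapsto-\lambda$ turns it into minus its transpose. So its only poles are at $0$ and $\infty$, with orders at most those of $\partial\chi$. For $\partial_s$ it equals $\lambda\sigma_3+2\Pi_{12}J$, and for $\partial_t$ it has the form of $W$. Thus $Ge^{\chi\sigma_3}$ solves \eqref{lax} with $q=2\Pi_{12}$.

As $s\to-\infty$ we have $D\to0$ and $G\to\operatorname{diag}(1,B)$. As $s\to+\infty$ we have $D^{-1}\to0$ and $G\to\operatorname{diag}(B,1)$. The convergence is exponential, also for the derivatives. Hence the solution is localized, with $G=(\mu^-,\mu^+)$, $a=B$ and $b=0$.

\emph{The formulas.} Since $H\Lambda=\Lambda^TH$, we have $H_s=2H\Lambda=c^TcH+[H,\Lambda]$. So $\partial_s\tr\phi(H)=cH\phi'(H)c^T$ for any $\phi$ that is smooth on $\R\setminus\{0\}$. This gives $\partial_s(4\tr\arctan H)=4\Pi_{12}=2q$ and
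\begin{equation}\label{ptw}
|\theta_s|\le4c|H|(I+H^2)^{-1}c^T=4\,\partial_s\tr\arctan|H| .
\end{equation}
Therefore $K\le2\pi N$.

Next put $R=(I+iH)^{-1}$, $y=Rc^T$ and $z=c\Lambda^{-1}y$. Then $R_s=-yc(I-R)-[\Lambda,R]$, and \eqref{nf} gives $2y^T\Lambda^{-1}y=z^2$. Hence $1+2\tr(R_s\Lambda^{-1})=(1-z)^2$. Since $(I+iH)\Lambda-c^Tc=-\Lambda^T(I-iH)$,
\[
1-z=\det(I-Rc^Tc\Lambda^{-1})=(-1)^N\frac{\det(I-iH)}{\det(I+iH)}=(-1)^Ne^{-i\theta/2}.
\]
So $(x-iu)_s=e^{-i\theta}$.

\emph{The converse.} If $b\equiv0$, then $a$ is a real finite Blaschke product, so $a=B$ for a unique $P$. The vectors $\mathring\mu^\pm$ never vanish, and their determinant is $a$. Hence there is a unique $C$ such that $P$ divides $C\mathring\mu^-+\mathring\mu^+$, and it is real and coprime to $P$. By \eqref{ev}, $(\mu^-,\mu^+)$ is admissible. Then $(\mu^-,\mu^+)G^{-1}$ is constant by (F2), and it equals $I$ at infinity.
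\end{proof}

\noindent\textbf{Remark 1.} Suppose that $P$ has simple roots $\lambda_l=k_l/2$. The matrix $H\Lambda+\Lambda H$ has rank one, so $H$ is a Cauchy-type matrix in an eigenbasis of $\Lambda$. Its principal minors are
\[
\prod_lH_{ll}\prod_{l<l'}\Big(\frac{k_l-k_{l'}}{k_l+k_{l'}}\Big)^2 .
\]
Thus $\det(I+iH)$ is the Hirota function of \cite{HXZS}, with exponents $k_ls+2\Omega(k_l/2)t+\text{const}$.

\section{Total curvature of a general solution}

Write $\Omega(i\xi)=i\omega(\xi)$, and let $v_g=-\omega'$ be the group velocity. Put
\[
\nu(\xi)=-\frac1{2\pi}\ln|a(i\xi)|^2\ge0 .
\]
For almost every $v$, the positive roots $\xi_l$ of $v_g(\xi)=v$ are simple and satisfy $a(i\xi_l)\ne0$. There are at most $n+m$ of them. For such $v$ define
\[
A_l=\bigg(\frac{8\nu(\xi_l)}{|\omega''(\xi_l)|}\bigg)^{1/2},\qquad E(v)=\frac12\sum_lA_l^2 .
\]
The $A_l$ are amplitudes of Zakharov-Manakov type \cite{ZM,DZ}. Let $\ell_-(v)$ and $\ell_+(v)$ be the infimum and the supremum, over all phases $\gamma_l$, of the mean value in $y\in\R$ of $|\sum_lA_l\cos(\xi_ly+\gamma_l)|$. Then
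\begin{equation}\label{ell}
\tfrac12\max_lA_l\le\ell_-\le\ell_+\le\sqrt E .
\end{equation}

\begin{theorem}\label{T3}
Let $\theta$ be a localized solution with $(1+s^2)\theta_s(\cdot,t)\in L^2$ for each $t$. Put $K_\pm=2\int_\R\ell_\pm\,dv$. Then
\begin{equation}\label{main}
K_-\le\liminf_{t\to\infty}\frac{K(t)}{\sqrt t}\le\limsup_{t\to\infty}\frac{K(t)}{\sqrt t}\le K_+<\infty .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $K_->0$ unless $\theta$ is zero or an $N$-soliton.
\item[(ii)] $K_-=K_+$ if $n+m\le2$. For any $(n,m)$, the same holds for all coefficients $(\alpha_j)$ outside a null set that does not depend on the solution.
\item[(iii)] If $v_g$ is monotone on $(0,\infty)$, then $K_-=K_+=\frac{8\sqrt2}{\pi}\int_0^\infty\sqrt{\nu|\omega''|}\,d\xi$.
\end{itemize}
\end{theorem}

The proof has three parts. We bound the spreading of $q$, and then compute how much of $\int q^2$ travels at each velocity. Finally we find oscillations on the scale $\sqrt t$ that use up all of this amount for almost every velocity. Implicit constants may depend on the solution, but not on $s$ or $t$.

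\subsection{A weighted estimate}

For $\lambda>0$, \eqref{vol} and Young's inequality give
\begin{equation}\label{young}
0\le2\lambda(1-\mu_2^+)\le\int_s^\infty q^2 .
\end{equation}
As $\lambda\to+\infty$ we have $2\lambda\mu_1^+\to-q$ in $L^2(ds)$, so the middle term tends to the right side. Taking $s=-\infty$ shows that $\|q\|_2^2=\lim2\lambda(1-a)$ is conserved.

Put $Z=\mu^+-e_2$. On the axis, $|Z|^2=2(1-\Re\mu_2^+)$. The Poisson formula for $1-\Re\mu_2^+$, with $\lambda\to+\infty$, therefore gives
\begin{equation}\label{pl}
\|Z\|^2:=\int_\R|Z(i\xi)|^2d\xi=\pi\int_s^\infty q^2 .
\end{equation}
In particular, $Z$ belongs to the Hardy space of square-integrable functions on $\Re\lambda>0$.

To deal with the zeros of $a$ we use a third solution, in the spirit of Zhou \cite{Zhou}. Move the origin of $s$ so far to the right that $|\mathring\mu_2^+|\ge\frac12$ for $\Re\lambda\ge0$. Put $\hat\mu=e^{-\chi}\Psi e_1/\mathring\mu_2^+$. From \eqref{ev} and $ae_1=\mathring\mu_2^+\mathring\mu^--\mathring\mu_2^-\mathring\mu^+$ we get
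\begin{equation}\label{h1}
\det(\hat\mu,\mu^+)=1,\qquad a\hat\mu=\mu^--\frac{\mathring\mu_2^-}{\mathring\mu_2^+}\,e^{-2\chi}\mu^+ .
\end{equation}
On the axis, unitarity of $\Psi$ gives
\begin{equation}\label{h2}
\hat\mu=J\overline{\mu^+}+r_0e^{-2\chi}\mu^+,\qquad r_0=\overline{\mathring\mu_1^+}\big/\mathring\mu_2^+ .
\end{equation}

\begin{lemma}\label{LA}
$\|sq(\cdot,t)\|_2\lesssim1+t$.
\end{lemma}

\begin{proof}
For $\lambda,\lambda'$ on the axis, Duhamel's formula gives
\[
|\mu^+(s,\lambda)-\mu^+(s,\lambda')|\le2|\lambda-\lambda'|\int_s^\infty|\mu_1^+(s',\lambda)|\,ds' .
\]
For fixed $t$, \eqref{pl} gives $\|\mu_1^+(s')\|=O(s'^{-2})$. So $Z$ lies in the Sobolev space $H^1(d\xi)$, and so does $\mu^--e_1$. Hence $a-1$ and $be^{-2it\omega}$ lie in $H^1$ for each $t$. Comparing $t=0$ with $t=1$ shows that $\omega'b\in L^2$.

The zeros of $a$ in $\Re\lambda\ge0$ form a compact subset of $\mathcal D$. Choose $\kappa_0\in C_c^\infty(\mathcal D)$ equal to $1$ near this set, and put $\kappa=\kappa_0-(\lambda+\bar\lambda)\bar\partial\kappa_0$. Then $|\bar\partial\kappa|\lesssim|\Re\lambda|$. Such extensions are familiar from the $\bar\partial$ method \cite{MM}. Define
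\[
F=(1-\kappa)\frac{\mu^-}{a}+\kappa\hat\mu-e_1,\qquad r=(1-\kappa)\frac ba+\kappa r_0 .
\]
For fixed $(s,t)$, the function $F$ is bounded and continuous on $\Re\lambda\ge0$. On the axis, \eqref{sc} and \eqref{h2} give $F=J\bar Z+re^{-2\chi}\mu^+$. Therefore
\begin{equation}\label{dt}
\det(F,Z)=|Z|^2-re^{-2\chi}Z_1 .
\end{equation}

On the support of $\kappa$ we have $|\Re\Omega|\lesssim|\Re\lambda|$. So there is a constant $c_0$ such that $|e^{-2\chi}|\le e^{-s\Re\lambda}$ there, for $s\ge c_0(1+t)$ and $\Re\lambda\ge0$. Also $1/a$ is bounded on the support of $\bar\partial\kappa$. By \eqref{h1}, for such $s$,
\[
|\bar\partial\det(F,Z)|\lesssim|\bar\partial\kappa|\,e^{-s\Re\lambda}|Z| .
\]
Apply Stokes' formula to $(1+\epsilon\lambda)^{-2}\det(F,Z)$ and let $\epsilon\to0$. The $L^2$ norm of $Z$ on every vertical line is at most $\|Z\|$, so
\[
\Big|\int_\R\det(F,Z)\,d\xi\Big|\lesssim\|Z\|\int_0^\infty ye^{-sy}dy=s^{-2}\|Z\| .
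\]

Write $re^{-2it\omega}=\int\hat r_t(y)e^{2i\xi y}dy$. The $H^1$ norm of this function is $O(1+t)$, so $\|y\hat r_t\|_2\lesssim1+t$. Since $Z_1$ is in the Hardy space, only the part $y>s$ contributes to $\int re^{-2\chi}Z_1\,d\xi$. Now \eqref{dt} and \eqref{pl} yield
\[
\int_s^\infty q^2\lesssim\int_s^\infty|\hat r_t|^2+s^{-4},\qquad s\ge c_0(1+t).
\]
Multiply by $2s$ and integrate, using the conservation of $\|q\|_2$ for smaller $s$. This gives $\int_0^\infty s^2q^2\lesssim(1+t)^2$. The mirror argument treats $s<0$.
\end{proof}

\subsection{Distribution of velocities}

\begin{lemma}\label{LB}
Every sequence $t\to\infty$ has a subsequence along which the measures $t\,q(vt,t)^2dv$ converge weakly to a measure $\mathfrak m$ whose absolutely continuous part is $E(v)\,dv$. In particular, $\int(1+v^2)E\,dv<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LA} the measures have bounded second moments. So a subsequence converges to some $\mathfrak m$ of mass $\|q\|_2^2$ and with finite second moment.

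Let $\delta$ be holomorphic in $\Re\lambda>0$ with $|\delta|\le1$ and with bounded zeros $\lambda_k$. Suppose that $\delta$ is real for $\lambda>0$ and that $1-\delta=O(1/\lambda)$ as $\lambda\to+\infty$. The canonical factorization \cite{Gar} reads
\[
-\ln|\delta|=\sum_k\ln\Big|\frac{\lambda+\bar\lambda_k}{\lambda-\lambda_k}\Big|+\frac12\int\Re\frac1{\lambda-i\xi}\,d\varrho_\delta(\xi),
\]
where $\varrho_\delta\ge0$ has absolutely continuous part $-\frac2\pi\ln|\delta(i\xi)|\,d\xi$. It follows that
\begin{equation}\label{trace}
\lim_{\lambda\to+\infty}2\lambda(1-\delta)=\varrho_\delta(\R)+4\sum_k\Re\lambda_k .
\end{equation}
For $\delta=a$ the absolutely continuous part is $2\nu\,d\xi$. If $0\notin\mathcal D$, then $\varrho_a(\{0\})=0$ because $a(0)\ne0$.

Take a countable dense set of velocities $v$ with $\mathfrak m(\{v\})=\varrho_a\{v_g=v\}=0$. After a diagonal extraction, $\mu^\pm(vt,t,\lambda)$ converge in $\Re\lambda>0$ for each such $v$. Since $v$ is not an atom of $\mathfrak m$, \eqref{vol} gives $\mu_1^+\to0$, and likewise $\mu_2^-\to0$. Put $\delta_v^+=\lim\mu_2^+$ and $\delta_v^-=\lim\mu_1^-$. Then $\delta_v^+\delta_v^-=a$, and \eqref{young} gives
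\[
2\lambda(1-\delta_v^+)\le\mathfrak m(v,\infty),\qquad 2\lambda(1-\delta_v^-)\le\mathfrak m(-\infty,v).
\]
Both become equalities as $\lambda\to+\infty$, because $2\lambda(1-a)\to\mathfrak m(\R)$.

We claim that $\varrho_{\delta_v^+}$ vanishes on $\{v_g<v\}$. Each point of this set is interior to a compact interval $I\subset\{v_g<v\}$ such that a thin rectangle $[0,\epsilon]+iI\subset\mathcal D$ has two properties:
\begin{itemize}
\item $\Re\chi\gtrsim t\Re\lambda$ in the rectangle, for $s=vt$;
\item $a\neq0$ on the three closed sides other than $iI$.
\end{itemize}
The first holds because $(v\lambda+\Omega)'=v-v_g>0$ on $iI$. The second can be arranged because $a$ has countably many interior zeros and a null set of boundary zeros.

By \eqref{h1}, $\hat\mu$ is bounded on these three sides uniformly in $t$. By \eqref{h2} it is uniformly bounded on $iI$. So it is uniformly bounded in the rectangle, and it has a subsequential limit $\hat\mu^\infty$. By \eqref{h1}, $\hat\mu_1^\infty\delta_v^+=1$. Thus $|\delta_v^+|$ is bounded below in the rectangle, which excludes singular mass inside $I$. Next, $e^{-2\chi}\mu^+$ is bounded and tends to zero inside the rectangle. By (F1) and \eqref{h2}, $\hat\mu_1^\infty=\overline{\delta_v^+}$ almost everywhere on $iI$. So $|\delta_v^+|=1$ there, and the claim follows.

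By the mirror argument, $\varrho_{\delta_v^-}$ vanishes on $\{v_g>v\}$. Since $\varrho_{\delta_v^+}+\varrho_{\delta_v^-}=\varrho_a$, \eqref{trace} gives
\[
\mathfrak m(v,\infty)=\varrho_a\{v_g>v\}+4\sum_kn_k(v)\Re\lambda_k .
\]
Here $\lambda_k$ runs over the distinct interior zeros of $a$, and $n_k(v)$ is its multiplicity in $\delta_v^+$. As $|\mu^+|$ is nondecreasing in $s$, the integers $n_k(v)$ are nonincreasing in $v$. So $\mathfrak m$ is the image of $\varrho_a$ under $v_g$, plus a purely atomic measure. The map $v_g$ takes null sets to null sets. It takes $2\nu\,d\xi$ to $E\,dv$, since each $v$ has the preimages $\pm\xi_l$.
\end{proof}

\subsection{Oscillations on the scale $\sqrt t$}

We quote the solution of the parabolic cylinder model problem. See \cite{DZ}, and \cite[Appendix A]{BJM} for the focusing sign. With its jumps placed on the real line, it gives the following.

\medskip
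\noindent(PC) \emph{Let $r\in\mathbb C$ and $\nu=\frac1{2\pi}\ln(1+|r|^2)$. For either sign there is a bounded holomorphic matrix $\mathcal N(z)$ on $\Im z>0$, with $\det\mathcal N=1$ and}
\[
\mathcal N^*\mathcal N=\begin{pmatrix}1+|r|^2&\bar re^{\mp iz^2/2}\\ re^{\pm iz^2/2}&1\end{pmatrix},\qquad z\in\R .
\]
\emph{As $z\to\infty$ along a vertical line, $|\mathcal N_{22}|$ has a positive limit and $|z\mathcal N_{12}/\mathcal N_{22}|\to\sqrt\nu$.}
\medskip

Write $\langle\cdot\rangle$ for the average with respect to $\frac12e^{-|\sigma|}d\sigma$. Put
\[
Q_t(\sigma)=\sqrt t\,q(vt+\sigma\sqrt t,t),\qquad E_t(v)=\langle Q_t^2\rangle,\qquad L_t(v)=\langle|Q_t|\rangle .
\]
Let $\Delta_t(v)$ be the distance from $L_t(v)$ to the interval $[\ell_-(v),\ell_+(v)]$. By \eqref{ell}, $\Delta_t^2\le E_t+E$.

\begin{lemma}\label{LC}
For almost every $v$, $\liminf_{t\to\infty}\big(E_t-\frac12\Delta_t^2\big)\ge E$.
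\end{lemma}

\begin{proof}
Since $E_t-\frac12\Delta_t^2\ge\frac12(E_t-E)$, it suffices to consider sequences along which $E_t$ is bounded. We pass to subsequences freely. Fix $\xi=\xi_l$ and write $\omega''=\omega''(\xi)$. The functions $w_t=Q_te^{-2i\xi\sigma\sqrt t}$ converge weakly in $L^2(e^{-|\sigma|}d\sigma)$ to some $w$. We first show that
\begin{equation}\label{amp}
|w(\sigma)|=A_l/2\quad\text{for almost every }\sigma .
\end{equation}

At $s=vt+\sigma\sqrt t$ and $\lambda=i\xi+\zeta/\sqrt t$, put
\[
M_t^+=(e^{-2i\xi\sigma\sqrt t}\mu_1^+,\ \mu_2^+)^T,\qquad M_t^-=(\mu_1^-,\ e^{2i\xi\sigma\sqrt t}\mu_2^-)^T .
\]
These vectors are bounded by $1$ and holomorphic in $\Re\zeta>0$. The first satisfies
\begin{equation}\label{ode}
\partial_\sigma M_1^+=2\zeta M_1^++w_tM_2^+,\qquad \partial_\sigma M_2^+=-\bar w_tM_1^+ ,
\end{equation}
and the second satisfies the mirror system. By the theorems of Montel and Arzel\`a-Ascoli, they converge locally uniformly in $(\sigma,\zeta)$ to limits $M^\pm$. The limit $M^+$ satisfies \eqref{ode} with $w$ in place of $w_t$.

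Put $a_*=a(i\xi)\ne0$, so that $\det(M^-,M^+)=a_*$. Since $v+\omega'(\xi)=0$, (F1) and \eqref{sc} give, for each $\sigma$ and almost every $\zeta=i\eta$,
\[
M^-=a_*J\overline{M^+}+b_*e^{-i(\omega''\eta^2+2\sigma\eta)}M^+,\qquad |b_*|=|b(i\xi)| .
\]
Taking the determinant with $M^+$ shows that $|M^+|=1$ there.

Fix $\sigma$ and put $z=\sqrt{2|\omega''|}\,(i\zeta-\sigma/\omega'')$. On the boundary, $(M^-/a_*,M^+)$ has the Gram matrix in (PC), with $|r|=|b_*/a_*|$. By (F2) it equals $U\mathcal N$ for a constant $U\in SU(2)$. For $\zeta\ge1$, \eqref{ode} gives
\[
M_1^+(\sigma)=-\int_\sigma^\infty e^{-2\zeta(\sigma'-\sigma)}wM_2^+\,d\sigma',\qquad |M_2^+(\sigma')-M_2^+(\sigma)|\le\int_\sigma^{\sigma'}|w| .
\]
So $M_1^+\to0$ as $\zeta\to+\infty$, which forces $U$ to be diagonal. At a Lebesgue point of $w$, the same formulas give $2\zeta M_1^++wM_2^+\to0$. By (PC),
\[
|w(\sigma)|=\lim_{\zeta\to+\infty}\big|2\zeta\mathcal N_{12}/\mathcal N_{22}\big|=\sqrt{2\nu(\xi)/|\omega''|}.
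\]
This is \eqref{amp}.

Now let $w^{(l)}$ be the limit belonging to $\xi_l$, and put $S_t=\sum_l2\Re\big(w^{(l)}e^{2i\xi_l\sigma\sqrt t}\big)$. Weak convergence gives $\langle Q_tS_t\rangle\to E$. The Riemann-Lebesgue lemma gives $\langle S_t^2\rangle\to E$. Hence
\[
\langle(Q_t-S_t)^2\rangle=E_t-E+o(1).
\]
Approximating the $w^{(l)}$ by step functions shows that
\[
\langle|S_t|\rangle\to\Big\langle\operatorname*{mean}_{y\in\R}\Big|\sum_l2\Re\big(w^{(l)}(\sigma)e^{i\xi_ly}\big)\Big|\Big\rangle .
\]
By \eqref{amp} this limit lies in $[\ell_-,\ell_+]$. Therefore $\Delta_t^2\le E_t-E+o(1)$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

Take any sequence $t\to\infty$, and pass to the subsequence of Lemma~\ref{LB}. The function $E_t$ is the convolution of $tq(vt,t)^2$ with an approximate identity. So $E_t\,dv\to\mathfrak m$ weakly, and $\int(1+v^2)E_t\,dv\lesssim1$.

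Let $\Sigma$ be a compact set that carries no singular mass of $\mathfrak m$. Then $\limsup\int_\Sigma E_t\le\int_\Sigma E$. On the other hand $E_t-\frac12\Delta_t^2\ge-\frac12E$, so Lemma~\ref{LC} and Fatou's lemma give
\[
\liminf\int_\Sigma\big(E_t-\tfrac12\Delta_t^2\big)\,dv\ge\int_\Sigma E\,dv .
\]
Hence $\int_\Sigma\Delta_t^2\to0$. We can choose $\Sigma$ so that $\int_{\R\setminus\Sigma}(1+v^2)^{-1}dv$ is arbitrarily small. Since $\int(1+v^2)\Delta_t^2\lesssim1$, the Cauchy-Schwarz inequality gives $\int_\R\Delta_t\to0$. Finally,
\[
\int_\R L_t\,dv=t^{-1/2}\|q\|_1=\frac{K(t)}{2\sqrt t},\qquad K_+\le2\int_\R\sqrt E\,dv<\infty .
\]
This proves \eqref{main}.

(i) If $b\not\equiv0$, then $\nu>0$ on an interval, and $K_->0$ by \eqref{ell}. If $b\equiv0$, Theorem~\ref{T2} applies.

(ii) If the $\xi_l$ are rationally independent, the Kronecker-Weyl theorem shows that both $\ell_-$ and $\ell_+$ equal the average of $|\sum_lA_l\cos\gamma_l|$ over the torus of phases. If $n+m\le2$, a rational dependence means that $v_g(\tau\xi)=v_g(\xi)$ for some positive rational $\tau\ne1$. For each $\tau$ this has finitely many solutions, so only countably many $v$ are exceptional.

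In general, the coefficients of $\xi^{2m}(v_g-v)$, as a polynomial of degree $n+m$ in $\xi^2$, depend linearly and surjectively on $(\alpha_j)$ and $v$. Simple roots and the leading coefficient are local coordinates for such polynomials. So those with rationally dependent positive roots $\xi_l$ form a null set, and Fubini's theorem applies.

(iii) There is at most one root $\xi_1$, so $\ell_\pm=2A_1/\pi$. Substitute $v=v_g(\xi)$. \qed

\medskip
\noindent\textbf{Remark 2.} Theorem~\ref{T3} concerns given solutions, and we do not study the Cauchy problem. For the WKI equation it covers every initial curve with Schwartz curvature, since the MKdV flow preserves that class. For $m\ge1$, persistence of the decay forces $\omega'b\in L^2$, which is a vanishing condition at $\xi=0$.

For \eqref{11} we have $\omega=4\alpha\xi^3-\beta/(4\xi)$. If $\alpha\beta\le0$, part (iii) gives the formula in the introduction. If $\alpha\beta>0$, two wave numbers share each group velocity, and the limit is
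\[
\frac2{(2\pi)^2}\int_\R\int_0^{2\pi}\!\!\int_0^{2\pi}|A_1\cos\gamma_1+A_2\cos\gamma_2|\,d\gamma_1\,d\gamma_2\,dv .
\]

\section{Soliton molecules and solitary waves}

\subsection{Classification}

We call a nonzero localized solution a \emph{molecule} if it stays together, in the sense that for some function $y(t)$
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{t\ge0}\int_{|s-y(t)|>R}|\theta_s|\,ds=0 .
\end{equation}
It is a \emph{solitary wave} of velocity $v$ if $\theta(s,t)=\theta(s-vt,0)$. No rate of decay is assumed in this section.

Put $\Omega_v=\Omega+v\lambda$. Let $P_v$ be the monic polynomial whose roots are the zeros of $\Omega_v$ in $\Re\lambda>0$, with multiplicity. Its degree $d_v$ is at most $n+m$, because $\lambda^{2m-1}\Omega_v$ is a polynomial of degree at most $n+m$ in $\lambda^2$.

\begin{theorem}\label{T4}
(i) The molecules are exactly the $N$-solitons for which there is a real $v$ such that every root $\lambda_l$ of $P$, of multiplicity $r_l$, satisfies
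\begin{equation}\label{res}
\Re\Omega_v(\lambda_l)=0,\qquad \Omega_v^{(k)}(\lambda_l)=0\quad(1\le k<r_l).
\end{equation}
(ii) The solitary waves of velocity $v$ are exactly the $N$-solitons for which $P$ divides $P_v$. Together with the zero solution, they are in bijection with $\R^{d_v}$.
\end{theorem}

\begin{proof}
Assume \eqref{tight}. The profile translated by $y(t)$ has scattering coefficient $be^{-2i(t\omega+y\xi)}$. These functions of $\xi$ are equicontinuous. Indeed, the unitary transfer matrix over $[-R,R]$ is $2R$-Lipschitz in $\xi$ for any potential, and the tails change the coefficient by at most their $L^1$ norm.

Suppose that $b\not\equiv0$, and choose $\xi\ne0$ with $b(i\xi)\omega''(\xi)\ne0$. Equicontinuity then implies that
\[
e^{-2it[\omega(\xi+h)+\omega(\xi-h)-2\omega(\xi)]}\to1\qquad(h\to0)
\]
uniformly in $t\ge0$, which is false. So $b\equiv0$, and the solution is an $N$-soliton by Theorem~\ref{T2}.

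For an $N$-soliton put $D_t=C(\Lambda)\exp(2y(t)\Lambda+2t\Omega(\Lambda))$. We claim that \eqref{tight} holds if and only if $D_t$ and $D_t^{-1}$ are bounded. Sufficiency follows from \eqref{ptw}, which gives $|\theta_s|\le4|c|^2\min(1,\|H\|,\|H^{-1}\|)$.

For necessity, recall that $(\mu^-,\mu^+)=G=I-\Pi/\lambda+O(\lambda^{-2})$. The limit in \eqref{young} and its mirror version give
\[
2\Pi_{11}=\int_{-\infty}^sq^2,\qquad 2\Pi_{22}=\int_s^\infty q^2 .
\]
Also, $\Pi_{11}$ is the squared length of the projection of $(c^T,0)$ on the graph $\{(Dw,w):w\in\R^N\}$, which is invariant under $\Lambda\oplus\Lambda$. If $\Pi_{11}\to0$ along a sequence, then every limit of these graphs is invariant and orthogonal to $(c^T,0)$. As $c$ is cyclic, the limit is $0\oplus\R^N$, and so $D\to0$. In the same way, $\Pi_{22}\to0$ implies $D^{-1}\to0$. Since $q$ is bounded, \eqref{tight} now provides an $R$ with $\|D_t^{\pm1}e^{-2R\Lambda}\|\le1$ for all $t$. This proves the claim.

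If $D_t^{\pm1}$ are bounded, their eigenvalues show that $y(t)=vt+O(1)$ for some $v$. So the solution is a molecule if and only if $e^{\pm2t\Omega_v(\Lambda)}$ are bounded for some $v$. This means that $\Omega_v(\Lambda)$ is diagonalizable with imaginary spectrum. Since $\Lambda$ has one Jordan block for each root, this is \eqref{res}.

A solitary wave is a molecule. By the uniqueness in Theorem~\ref{T2}, an $N$-soliton is a solitary wave of velocity $v$ if and only if $\Omega_v(\Lambda)=0$, that is, $P\mid P_v$. The map $(P,C)\mapsto CP_v/P$ is a bijection from these pairs onto the nonzero real polynomials of degree less than $d_v$.
\end{proof}

\noindent\textbf{Remark 3.} By \eqref{res}, the real roots of a molecule are roots of $P_v$, with at least the same multiplicities. So a molecule contains at most $n+m$ loop solitons. The bound is attained for $\Omega_v=\lambda^{1-2m}\prod_{l=1}^{n+m}(\lambda^2-\lambda_l^2)$ with $\lambda_l>0$. In particular, no third loop can be added to the two-loop molecule of \cite{HXZS}.

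\subsection{Single-valued solitary waves}

A profile is the graph of a smooth function $u(x)$ if and only if $|\theta|<\pi/2$ everywhere. This is impossible when $P$ has a real root $\lambda$. Indeed, the corresponding real eigenfunction $\psi$ decays at both ends, and
\[
\partial_s\big[(\psi_1^2-\psi_2^2)\cos\theta-2\psi_1\psi_2\sin\theta\big]=2\lambda|\psi|^2\cos\theta .
\]
So $\int|\psi|^2\cos\theta\,ds=0$.

For one pair of roots $k/2$ and $\bar k/2$, put $\rho=|\Im k|/\Re k$. Remark~1 gives
\begin{equation}\label{br}
\theta=4\arctan\frac{\sin(\rho y+\gamma)}{\rho\cosh y},\qquad y=(s-vt-s_0)\Re k,
\end{equation}
with arbitrary constants $s_0$ and $\gamma$. These shapes are known as SP breather profiles \cite{SS,Mat} and as static folds of a floating sheet \cite{DW,Riv}. The wave is single-valued if and only if the fraction in \eqref{br} stays below $\tan\frac\pi8=\sqrt2-1$ in modulus.

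The maximum of this modulus is largest for $\gamma=\pi/2$, where it equals $1/\rho$. It is smallest for $\gamma=0$, where it equals
\[
\mathcal F(\rho)=\max_{0\le y\le\pi/(2\rho)}\frac{\sin\rho y}{\rho\cosh y}.
\]
To check the second statement, reduce to $0\le\gamma\le\pi/2$ and evaluate at $y=\max(y_0-\gamma/\rho,0)$, where $y_0$ is a maximizer for $\gamma=0$.

The function $\mathcal F$ is continuous. It is strictly decreasing, because $\sin z/z$ decreases on $(0,\pi/2]$. Also $\mathcal F(\rho)<1/\rho$, and the choice $y=\ln2$ gives $\mathcal F(\sqrt3)>4\sin(1.2)/(5\sqrt3)>\sqrt2-1$. So there is a unique $\rho_*$ with $\mathcal F(\rho_*)=\sqrt2-1$, and
\[
\sqrt3<\rho_*<1+\sqrt2 .
\]
Some wave \eqref{br} is single-valued if and only if $\rho>\rho_*$. All of them are single-valued if and only if $\rho>1+\sqrt2$.

\medskip
\textbf{\emph{Case 1.}} Consider \eqref{11} with $\alpha\beta\ne0$. With $k=2\lambda$, the equation $\Omega_v=0$ reads $\alpha k^4-vk^2-\beta=0$. For $\alpha\beta<0$ put
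\[
\hat v=\frac{v}{2\alpha\sqrt{-\beta/\alpha}},\qquad \hat v_*=\frac{1-\rho_*^2}{1+\rho_*^2}\in\Big(-\frac1{\sqrt2},-\frac12\Big).
\]
When $|\hat v|<1$, the roots in $\Re k>0$ form a conjugate pair with $\hat v=(1-\rho^2)/(1+\rho^2)$. Theorem~\ref{T4} gives Table~\ref{tab}. In particular, \eqref{11} has single-valued solitary waves if and only if $\alpha\beta<0$.

\begin{table}[h]
\centering
\caption{All solitary waves of the WKI-SP$^{(1,1)}$ equation}\label{tab}
\begin{tabular}{|c|c|c|l|c|}\hline
&velocity&$d_v$&waves&single-valued\\\hline
$\alpha\beta>0$&any&1&one loop or antiloop&none\\\hline
&$\hat v>1$&2&single loops and two-loop molecules&none\\
&$\hat v=1$&2&single loops and double-pole molecules&none\\
$\alpha\beta<0$&$\hat v_*\le\hat v<1$&2&waves \eqref{br}&none\\
&$-1/\sqrt2\le\hat v<\hat v_*$&2&waves \eqref{br}&some, not all\\
&$-1<\hat v<-1/\sqrt2$&2&waves \eqref{br}&all\\
&$\hat v\le-1$&0&none&\\\hline
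\end{tabular}
\end{table}

\textbf{\emph{Case 2.}} Consider the $l$-th pure WKI flow, with $\Omega$ proportional to $\lambda^{2l+1}$, or the $l$-th pure SP flow, with $\Omega$ proportional to $\lambda^{1-2l}$. The roots of $P_v$ are simple, and $\lambda^{2l}$ takes one real value on them. For $l\le3$ there is at most one nonreal pair, and it has $\rho\le\sqrt3<\rho_*$. For $l\ge4$ and a suitable sign of $v$, there is a pair with argument $\pm(l-1)\pi/(2l)$, so that $\rho\ge1+\sqrt2>\rho_*$.

Hence the $l$-th flow has a single-valued solitary wave if and only if $l\ge4$. For the SP equation itself, nonexistence goes back to \cite{SW}.

\section{Conclusion}

The hodograph transformation and the multiloop solitons of \cite{HXZS} extend to every WKI-SP$^{(n,m)}$ equation. Among the solutions covered by Theorem~\ref{T3}, the total curvature either stays below $2\pi N$, for an $N$-soliton, or grows exactly like $t^{1/2}$. The coefficient depends only on the modulus of the transmission coefficient, except possibly for a null set of equations with $n+m\ge3$. For those equations we have the two-sided bound \eqref{main}, and the existence of the limit remains open. Every solution that stays together is a resonant multisoliton, and the solitary waves of a given velocity form a family with at most $n+m$ parameters. Complex and multi-component versions of the hierarchy are natural next cases.

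\begin{thebibliography}{99}
\bibitem{WKI} M. Wadati, K. Konno, Y.H. Ichikawa, J. Phys. Soc. Jpn. 47 (1979) 1698.
\bibitem{SW} T. Sch\"afer, C.E. Wayne, Physica D 196 (2004) 90.
\bibitem{Ish} Y. Ishimori, J. Phys. Soc. Jpn. 51 (1982) 3036.
\bibitem{SS} A. Sakovich, S. Sakovich, J. Phys. Soc. Jpn. 74 (2005) 239; J. Phys. A 39 (2006) L361.
\bibitem{Mat} Y. Matsuno, J. Phys. Soc. Jpn. 76 (2007) 084003.
\bibitem{FGZ} G.S. Fran\c ca, J.F. Gomes, A.H. Zimerman, The higher grading structure of the WKI hierarchy and the two-component short pulse equation, arXiv:1206.2855.
\bibitem{KL} J. Kang, X. Liu, Liouville correspondence between the short-pulse hierarchy and the sine-Gordon hierarchy, arXiv:1601.08149.
\bibitem{HXZS} X. Hu, T. Xu, J. Zhang, S. Shen, Compound WKI-SP hierarchy and multiloop soliton solutions, arXiv:2305.02532.
\bibitem{Gu} C.H. Gu, Lett. Math. Phys. 12 (1986) 31.
\bibitem{Lou} S.Y. Lou, J. Phys. Commun. 4 (2020) 041002.
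\bibitem{ZF} Y. Zhang, E. Fan, Soliton resolution, asymptotic stability and Painlev\'e transcendents in the combined Wadati-Konno-Ichikawa and short-pulse equation, arXiv:2505.03144.
\bibitem{Fri} X. Friederich, Non dispersive solutions of the generalized KdV equations are typically multi-solitons, arXiv:2007.01577.
\bibitem{ADM} T. Aktosun, F. Demontis, C. van der Mee, Exact solutions to the sine-Gordon equation, arXiv:1003.2453.
\bibitem{Sak} A.L. Sakhnovich, Inverse Problems 10 (1994) 699.
\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell, H. Segur, Stud. Appl. Math. 53 (1974) 249.
\bibitem{Gar} J.B. Garnett, Bounded Analytic Functions, Academic Press, 1981, Chapters I and II.
\bibitem{ZM} V.E. Zakharov, S.V. Manakov, Sov. Phys. JETP 44 (1976) 106.
\bibitem{DZ} P. Deift, X. Zhou, Ann. of Math. 137 (1993) 295.
\bibitem{Zhou} X. Zhou, Comm. Pure Appl. Math. 42 (1989) 895.
\bibitem{MM} K.T.-R. McLaughlin, P.D. Miller, Int. Math. Res. Pap. (2006) 48673.
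\bibitem{BJM} M. Borghese, R. Jenkins, K.D.T.-R. McLaughlin, Ann. Inst. H. Poincar\'e C 35 (2018) 887.
\bibitem{DW} H. Diamant, T.A. Witten, Compression induced folding of a sheet: an integrable system, arXiv:1107.5505; Shape and symmetry of a fluid-supported elastic sheet, arXiv:1304.1937.
\bibitem{Riv} M. Rivetti, Non-symmetric localized fold of a floating sheet, arXiv:1210.3537.
\end{thebibliography}

\end{document}
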